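\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\M}{\mathscr M}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\qqq}{\mathfrak q}
\newcommand{\ga}{\gamma}
\newcommand{\covol}{\operatorname{Covol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\n}{\operatorname{\mathtt n}}
\newcommand{\Trd}{\operatorname{Trd}}
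\newcommand{\Nrd}{\operatorname{Nrd}}

\title{Division algebras and the discriminant in Siegel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exponent of the discriminant in the Bombieri-Vaaler
version of Siegel's lemma over number fields is optimal in every rank
$n\geq 2$. It remains optimal among the fields of any fixed degree not
coprime to $n$, so that the lower bound given by the adelic
Minkowski-Hlawka theorem is then off by a power of the discriminant.
We also compute the best constant in ranks $4$ and $12$ over every
imaginary quadratic field. The extremal examples are maximal orders of
a fixed division algebra, seen as modules over its varying maximal
subfields.
\end{abstract}

\section{Introduction}\label{sec:intro}

In their paper \cite{BV} (see also \cite{GR}), Bombieri and Vaaler use
the adelic geometry of numbers to give an intrinsic form to Siegel's
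lemma on small solutions of linear equations. Let $K$ be a number
field of degree $d$, let $\Delta_K$ be the absolute value of its
discriminant and let $\delta_K=\Delta_K^{1/d}$. We denote by $H$ the
absolute height of vectors and subspaces of $K^N$, with Euclidean
norms at the infinite places (see Subsection \ref{subsect:heights}).
With this normalisation, their result says that every $n$-dimensional
subspace $V$ of $K^N$ has a basis $(x_1,\dots,x_n)$ such that
\begin{equation}\label{eq:BV}
H(x_1)\cdots H(x_n)\leq (n\,\delta_K)^{n/2}\,H(V)\;.
\end{equation}
Vaaler \cite{Vaa} proved that the best constant in this inequality is
$\ga_n(K)^{n/2}$, where
\begin{equation}\label{eq:defgamma}
\ga_n(K)=\sup_{N\geq n}\;\;\sup_{V\subset K^N,\;\dim V=n}\;\;
\min_{x\in V-\{0\}}\;\frac{H(x)^2}{H(V)^{2/n}}
\end{equation}
is the {\it Hermite constant of $K$ in rank $n$}. The number
$\ga_n=\ga_n(\QQ)$ is the classical Hermite constant.

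The heights do not change when $K$ is enlarged, which raises the
question of how much of the discriminant is needed in Equation
\eqref{eq:BV}. Roy and Thunder showed that none is needed if the $x_i$
may have arbitrary algebraic coordinates \cite{RT2}, and that some
positive power is needed otherwise \cite{RT1}. Thunder's adelic
Minkowski-Hlawka theorem \cite{Th1,Th2} (see also \cite{GR}) gives the
left hand side of
\begin{equation}\label{eq:gap}
\delta_K^{\,1-\frac1n-\epsilon}\;\ll_{n,d,\epsilon}\;\ga_n(K)\;\leq\;
n\,\delta_K\;.
\end{equation}
The exponent $1-\frac1n$ is that of a random subspace. As far as we
know, neither exponent in Equation \eqref{eq:gap} has been improved
since. Exact values of $\ga_n(K)$ have been computed, in small rank,
for some quadratic fields of small discriminant \cite{BCIO,BC,CIL}.

In this paper, we prove that the exponent of Bombieri and Vaaler
cannot be lowered, in any rank $n\geq 2$ and in any degree $d\geq 2$.

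\begin{theo}\label{theo:main}
Let $n$ and $d$ be positive integers whose greatest common divisor $m$
is at least $2$. For every prime $\ell\geq 5$, the field
$K=\QQ\big(\sqrt[d]{6\,\ell^{d/m}}\,\big)$ has degree $d$, and
satisfies $\Delta_K\geq \ell$ and
$$
\frac{n\,\delta_K}{54\,d}\;\leq\;\ga_n(K)\;\leq\;\frac{n\,\delta_K}{2}\;.
$$
\end{theo}

The examples may be taken in $K^{2n+1}$, so the conclusion on the
exponent does not depend on the choice of norms at the infinite
places. When $n$ and $d$ are both fixed and are coprime, our method
does not apply, and we do not know the optimal exponent.

A vector of small height need not be proportional to a short integral
vector. In order to bound $\ga_n(K)$ from below, one has to find a
lattice none of whose twists by the Arakelov class group of $K$ has a
short vector, and this group has volume about $\sqrt{\Delta_K}$. This
is the origin of the loss in the averaging argument. We avoid it by
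placing all the fields $K$ in a single division algebra $B$, which
controls all the twists at once. We denote by $\delta_B$ the root
discriminant of $B$ (see Subsection \ref{subsect:division}).

\begin{theo}\label{theo:division}
Let $B$ be a central division algebra of degree $m\geq 2$ over a
number field. For every maximal subfield $K$ of $B$ and every
$r\geq 1$, we have
$$
\ga_{rm}(K)\geq \max\Big\{1,\frac r9\Big\}\;\frac{\delta_K}{\delta_B}\;.
$$
\end{theo}

The fields in Theorem \ref{theo:main} are not exceptional. For
instance, if $2\leq d\leq 5$ and $d$ divides $n$, then $\ga_n(K)$ has
the order of magnitude $n\,\delta_K$ for most fields of degree $d$
with full Galois group (see Corollary \ref{coro:typical}). Over the
imaginary quadratic fields, we obtain results with no exception and no
assumption on the class number.

\begin{theo}\label{theo:exact}
Let $K$ be an imaginary quadratic field.

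\smallskip\noindent(1) We have $\ga_4(K)=\sqrt{\Delta_K}$ and
$\ga_{12}(K)=2\sqrt{\Delta_K}$.

\smallskip\noindent(2) For every multiple $n$ of $4$, we have
$\frac{n}{2\pi e}\sqrt{\Delta_K}\leq\ga_n(K)\leq\frac n2\sqrt{\Delta_K}$.

\smallskip\noindent(3) If $p$ is the least prime that does not split
in $K$, then $\sqrt{\Delta_K/p}\leq \ga_2(K)\leq\sqrt{\Delta_K/2}$.
The second inequality is an equality if and only if $p=2$.
\end{theo}

Assertion (3) is close to the classical work of Oppenheim \cite{Opp},
who determined when the minimum of a binary Hermitian form of
determinant $1$ on the nonzero integral vectors can reach
$\sqrt{\Delta_K/2}$. Chenevier and Paulin \cite{CP} computed the
Hermite constant of binary Hamiltonian forms by letting the quaternion
orders act on the lattice $E_8$, and Assertion (1) follows the same
principle. It is known that $E_8$ has a Hermitian structure over every
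imaginary quadratic field, see \cite{HKN}. For the Leech lattice, we
need a structure all of whose twists by ideals are again Leech
lattices, and we derive it from the icosian structure of \cite{Tits}.

Section \ref{sec:background} collects what we need on heights and on
division algebras. Theorem \ref{theo:division} is proved in Section
\ref{sec:orders}. We deduce Theorem \ref{theo:main} from it in Section
\ref{sec:exponent}, and we prove Theorem \ref{theo:exact} in Section
\ref{sec:icosians}. We work throughout with abstract Hermitian
lattices. The independent Appendix \ref{sec:appendix} turns them into
subspaces of $K^{2n+1}$.

\section{Backgrounds}\label{sec:background}

Our general references are \cite{CS} for lattices and \cite{Rei} for
maximal orders.

\subsection{Background on Hermitian lattices and heights}
\label{subsect:heights}

A {\it Euclidean lattice} of rank $k$ is a free $\ZZ$-module $L$ of
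rank $k$ with a positive definite quadratic form $q$ on
$L_\RR=L\otimes_\ZZ\RR$. Let $\min(L)$ be the minimum of $q$ on
$L-\{0\}$, and let
$$
\ga(L)=\frac{\min(L)}{\covol(L)^{2/k}}\;.
$$
The constant $\ga_k$ is the maximum of $\ga(L)$ in rank $k$. We have
$\ga_4=\sqrt2$, attained only by the lattices similar to $D_4$, and
$\ga_8=\ga(E_8)=2$, see \cite{CS}. By \cite{CK}, we have
$\ga_{24}=4$, attained by the Leech lattice. Minkowski's theorem gives
the standard bound $\ga_k\leq 1+\frac k4$, hence
\begin{equation}\label{eq:mink}
\ga_k\leq \frac k2\quad\text{ if }k\geq 4\;.
\end{equation}

Let $K$ be a number field of degree $d$, with ring of integers
$\OO_K$. The letter $\sigma$ runs over the $d$ embeddings of $K$ in
$\CC$, and $\N(\aaa)$ is the norm of a fractional ideal $\aaa$. The
algebra $K_\RR=K\otimes_\QQ\RR$ is a product of copies of $\RR$ and
$\CC$, and we denote its conjugation by
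$\lambda\mapsto\overline\lambda$. The {\it height} of $x\in K^N-\{0\}$
is
$$
H(x)=\Big(\frac{\prod_\sigma\|\sigma(x)\|}
{\N(\OO_Kx_1+\dots+\OO_Kx_N)}\Big)^{1/d}\;,
$$
where $\|\cdot\|$ is the standard Hermitian norm of $\CC^N$. The
height of a subspace of $K^N$ is the height of the exterior product of
any of its bases.

A {\it Hermitian lattice} of rank $n$ over $K$ is a finitely generated
torsion free $\OO_K$-module $L$ of rank $n$, with a scalar product on
$L_\RR$ such that
$\langle\lambda x,y\rangle=\langle x,\overline\lambda y\rangle$ for
all $\lambda\in K_\RR$. It is in particular a Euclidean lattice of
rank $nd$. We extend the scalar product to a Hermitian one on
$L\otimes_\ZZ\CC$. This space is the orthogonal sum of the subspaces
on which $K$ acts by the various $\sigma$. If $x_\sigma$ are the
corresponding components of $x$, then
$q(x)=\sum_\sigma\|x_\sigma\|^2$. For every nonzero
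$x\in L\otimes_\ZZ\QQ$, let
$$
\aaa_x=\{\lambda\in K\;:\;\lambda x\in L\}\quad\text{and}\quad
H_L(x)=\Big(\N(\aaa_x)\prod_\sigma\|x_\sigma\|\Big)^{1/d}\;.
$$
The number $H_L(x)$ depends only on the line $Kx$. We define
\begin{equation}\label{eq:gammaK}
\ga_K(L)=\delta_K\;\frac{\inf_{x\neq0}H_L(x)^2}{\covol(L)^{2/(nd)}}\;.
\end{equation}
The next result is well known (compare with \cite{Vaa}), and is proved
in Appendix \ref{sec:appendix}.

\begin{prop}\label{prop:lattices}
The constant $\ga_n(K)$ is the supremum of $\ga_K(L)$ over the
Hermitian lattices $L$ of rank $n$ over $K$. The supremum in Equation
\eqref{eq:defgamma} is unchanged if one requires that $N=2n+1$.
\end{prop}

Let $\aaa$ be a fractional ideal and let $x$ be a shortest nonzero
vector of $\aaa L$. Then $\aaa_x$ contains $\aaa^{-1}$, so that
$H_L(x)^2\leq \N(\aaa)^{-2/d}\,q(x)/d$ by the inequality between the
arithmetic and geometric means. Since
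$\covol(\aaa L)=\N(\aaa)^n\covol(L)$, we obtain
\begin{equation}\label{eq:twist}
\ga_K(L)\leq\frac{\delta_K}{d}\;\ga(\aaa L)\;.
\end{equation}
This gives the inequality of Ohno and Watanabe \cite{OW}
\begin{equation}\label{eq:OW}
\ga_n(K)\leq\frac{\ga_{nd}}{d}\;\delta_K\;.
\end{equation}

\subsection{Background on division algebras}\label{subsect:division}

Let $F$ be a number field of degree $f$ and let $B$ be a central
division algebra over $F$ of degree $m$, that is, of dimension $m^2$.
We denote by $\Trd:B\to\QQ$ and $\Nrd:B\to\QQ$ its reduced trace and
reduced norm, composed with the trace and the norm of $F$ over $\QQ$.
If $(e_i)$ is a $\ZZ$-basis of a maximal order of $B$, the {\it root
discriminant} of $B$ is
$$
\delta_B=\big|\det\big(\Trd(e_ie_j)\big)\big|^{1/(m^2f)}\;.
$$
If $m_\ppp$ is the local index of $B$ at a prime $\ppp$ of $F$, then
by \cite[\S 25 and \S 32]{Rei}
\begin{equation}\label{eq:deltaB}
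\delta_B=\delta_F\;\prod_\ppp\N(\ppp)^{(1-1/m_\ppp)/f}\;.
\end{equation}

We will use the following form of the Albert-Brauer-Hasse-Noether
theorem, see \cite[\S 28 and \S 32]{Rei}. For all distinct primes
$\ppp,\qqq$ of $F$ and every $m\geq2$, there is a central division
algebra $B$ of degree $m$ over $F$, with invariants $\frac1m$ at
$\ppp$, $-\frac1m$ at $\qqq$, and $0$ at all the other places. An
extension $K$ of $F$ of degree $m$ is $F$-isomorphic to a maximal
subfield of $B$ if it has only one place above $\ppp$ and only one
place above $\qqq$. When $m=2$, the same holds with $\qqq$ a real
place.

Let $K$ be a maximal subfield of $B$. It contains $F$, its degree is
$d=mf$, and $\dim_\QQ B=md$. The letter $\tau$ runs over the
embeddings of $F$ in $\CC$. Let $B_\RR=B\otimes_\QQ\RR$.

\begin{lemm}\label{lem:involution}
There exist an $\RR$-linear anti-involution $x\mapsto x^*$ of $B_\RR$
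and an isomorphism of $\CC$-algebras
$B\otimes_\QQ\CC\simeq\prod_\tau\M_m(\CC)$, under which $x^*$ is the
conjugate transpose of $x$, and the $\tau$-component of every
$\lambda\in K$ is the diagonal matrix whose entries are the
$\sigma(\lambda)$ for the $m$ embeddings $\sigma$ extending $\tau$.
\end{lemm}

\dem Each simple factor of $B_\RR$ is the endomorphism algebra of a
vector space over $\RR$, $\CC$ or $\HH$. On each of these spaces,
choose a positive definite Hermitian form invariant under the compact
group $U=\{u\in K_\RR: u\overline u=1\}$, and let $x^*$ be the adjoint
of $x$. We have $u^*=u^{-1}=\overline u$ for $u\in U$. Since $U$ spans
$K_\RR$, we have $\lambda^*=\overline\lambda$ for all
$\lambda\in K_\RR$.

The antilinear extension of $*$ makes $B\otimes_\QQ\CC$ a finite
dimensional $C^*$-algebra, which is hence isomorphic to
$\prod_\tau\M_m(\CC)$ with the conjugate transposition. The $d$
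primitive idempotents of $K\otimes_\QQ\CC$ are selfadjoint and
pairwise orthogonal, and each factor contains $m$ of them. After a
unitary conjugation, they are therefore the diagonal elementary
matrices. \cqfd

\section{On the heights in lattices over maximal orders}
\label{sec:orders}

In this section, we keep the notation $F,B,K$ of Subsection
\ref{subsect:division}, with $m\geq 2$. We fix a maximal order $\OO$
of $B$ containing $\OO_K$, an identification as in Lemma
\ref{lem:involution}, and an integer $r\geq1$.

An element $x=(x_1,\dots,x_r)$ of $B_\RR^{\,r}$ gives for every $\tau$
a complex matrix $X_\tau$ with $m$ rows and $rm$ columns, obtained by
placing the $\tau$-components of $x_1,\dots,x_r$ side by side. We
endow $B_\RR^{\,r}$ with the scalar product
$$
\langle x,y\rangle=\sum_{i=1}^r\Trd(x_i\,y_i^*)
=\sum_\tau\operatorname{tr}(X_\tau Y_\tau^*)\;.
$$
An {\it $\OO$-lattice} in $B^r$ is a finitely generated left
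$\OO$-submodule which spans $B^r$ over $\QQ$. For the action of $K$ by
multiplication on the left, it is a Hermitian lattice of rank $rm$
over $K$. The component $x_\sigma$ of $x$ is the row with index
$\sigma$ of $X_\tau$, where $\tau$ is the restriction of $\sigma$ to
$F$. Hadamard's inequality hence gives
\begin{equation}\label{eq:hadamard}
D(x)\leq\prod_\sigma\|x_\sigma\|\;,\quad\text{where}\quad
D(x)=\prod_\tau\det(X_\tau X_\tau^*)^{1/2}\;.
\end{equation}
If $r=1$, then $D(x)=|\Nrd(x)|$. Since the linear map $*$ has
determinant $\pm1$, we have
\begin{equation}\label{eq:covolO}
\covol(\OO)^{2/(md)}=\delta_B\;.
\end{equation}

The following result is the main observation of this paper. A $K$-line
of small height spans a $B$-line of small covolume, and the comparison
does not involve the discriminant of $K$.

\begin{prop}\label{prop:key}
Let $L$ be an $\OO$-lattice in $B^r$ and let $x\in B^r-\{0\}$.

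\smallskip\noindent(1) The subgroup $\OO\aaa_x\,x$ of $L$ has rank
$md$, and
$$
\covol(\OO\aaa_x\,x)^{2/(md)}\leq\delta_B\,H_L(x)^2\;.
$$

\noindent(2) If $L=\OO^r$, then $H_L(x)\geq 1$.

\smallskip\noindent(3) We have
$\displaystyle\ga_K(L)\geq\frac{\ga(L)}{\ga_{md}}\;\frac{\delta_K}{\delta_B}$.
\end{prop}

\dem (1) We have $\aaa_x\,x\subset L$ and $\OO L=L$, hence
$\OO\aaa_x\,x\subset L$. As a right $\OO_K$-module, $\OO$ is
projective of rank $m$. Therefore $\OO\aaa_x$ is a lattice in $B_\RR$,
with covolume $\N(\aaa_x)^m\covol(\OO)$.

Since $B$ is a division algebra, some coordinate of $x$ is invertible,
and the linear map $y\mapsto yx$ from $B_\RR$ to $B_\RR^{\,r}$ is
injective. Its composition with its adjoint is the multiplication on
the right by $\sum_ix_ix_i^*$ on $B_\RR$, whose determinant is
$\prod_\tau\det(X_\tau X_\tau^*)^m=D(x)^{2m}$. This map hence
multiplies the $md$-dimensional volumes by $D(x)^m$. By Equation
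\eqref{eq:hadamard}, we have
$$
\covol(\OO\aaa_x\,x)=\big(\N(\aaa_x)\,D(x)\big)^m\covol(\OO)
\leq H_L(x)^{md}\covol(\OO)\;.
$$
We conclude by Equation \eqref{eq:covolO}.

\medskip\noindent(2) If $r=1$, then $\OO\aaa_x\,x$ has finite index in
$\OO$, so that its covolume is at least that of $\OO$. The result then
follows from Assertion (1) and Equation \eqref{eq:covolO}. In general,
let $x_i$ be a nonzero coordinate of $x$. Then
$\aaa_x\subset\aaa_{x_i}$ and $\|x_\sigma\|\geq\|(x_i)_\sigma\|$ for
every $\sigma$. Thus $H_L(x)\geq H_\OO(x_i)\geq1$.

\medskip\noindent(3) By Assertion (1) and the definition of
$\ga_{md}$, we have
$$
\min(L)\leq\min(\OO\aaa_x\,x)\leq\ga_{md}\;\delta_B\;H_L(x)^2\;.
$$
As this holds for every $x$, the result follows from Equation
\eqref{eq:gammaK}. \cqfd

In order to use Assertion (3), we need $\OO$-lattices that are dense
as Euclidean lattices. Their existence is a known variation on the
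Minkowski-Hlawka theorem, see \cite{Van,GS}. We include the short
argument by reduction modulo a prime.

\begin{lemm}\label{lem:hlawka}
If $r\geq2$, there exists an $\OO$-lattice $L$ in $B^r$ with
$\ga(L)\geq\frac{rmd}{2\pi e}$.
\end{lemm}

\dem Let $k=rmd$ and let $v_k$ be the volume of the unit ball of
$\RR^k$. Since $v_k^{-2/k}>\frac{k}{2\pi e}$, we may fix
$\theta\in\;]0,1[$ such that $(\theta/v_k)^{2/k}\geq\frac k{2\pi e}$.

There are infinitely many primes $\ppp$ of $F$, unramified in $B$,
whose norm is a prime number $p$. For such a prime, we have
$\OO/\ppp\OO\simeq\M_m(\FF_p)$, so that $S=\FF_p^{\,m}$ is a left
$\OO$-module. Define $\rho>0$ by
$v_k\,\rho^k=\theta\,p^m\covol(\OO^r)$, and let
$$
E=\{x\in\OO^r-\{0\}\;:\;q(x)\leq\rho^2\}\;.
$$
As $p\to+\infty$, the cardinality of $E$ is equivalent to
$\theta\,p^m$, and $\rho^d=\operatorname{O}(p^{1/r})$. We may hence
choose $\ppp$ such that $E$ has less than $p^m$ elements and
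$\rho^d<p$.

Let $x\in E$ and let $x_i$ be a nonzero coordinate of $x$. By Equation
\eqref{eq:hadamard}, the nonzero integer $\Nrd(x_i)$ has absolute
value at most $\rho^d<p$. Therefore $x_i$ is invertible in $\OO/p\OO$,
and acts bijectively on $S$. Thus, if $s_1,\dots,s_r$ are chosen
independently and uniformly in $S$, the probability that
$x_1s_1+\dots+x_rs_r=0$ is $p^{-m}$. Consequently, for some choice of
$s_1,\dots,s_r$, the $\OO$-lattice
$$
L=\{x\in\OO^r\;:\;x_1s_1+\dots+x_rs_r=0\}
$$
does not meet $E$. Its index in $\OO^r$ is at most $p^m$, so that
$\ga(L)\geq(\theta/v_k)^{2/k}$. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:division}. } By Proposition
\ref{prop:key} (2) and Equation \eqref{eq:covolO}, we have
$\ga_K(\OO^r)\geq\delta_K/\delta_B$. If $r\geq2$, let $L$ be given by
Lemma \ref{lem:hlawka}. Since $md\geq4$, Proposition \ref{prop:key}
(3) and Equation \eqref{eq:mink} give
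$$
\ga_K(L)\geq\frac{r}{\pi e}\;\frac{\delta_K}{\delta_B}
\geq\frac r9\;\frac{\delta_K}{\delta_B}\;.
$$
We conclude by Proposition \ref{prop:lattices}. \cqfd

\section{The exponent of the discriminant}\label{sec:exponent}

We now fix $B$ and let $K$ vary.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main}. } Let $f=d/m$ and let
$t$ be the positive root of $X^d-6\,\ell^f$, so that $K=\QQ(t)$. This
polynomial is Eisenstein at $2$ and at $3$. Hence $K$ has degree $d$,
and $2$ and $3$ are totally ramified in $K$. Every extension to $K$ of
the $\ell$-adic valuation takes the value $\frac1m$ at $t$. Thus
$\ell$ is ramified, and $\Delta_K\geq\ell$. The upper bound on
$\ga_n(K)$ follows from Equations \eqref{eq:OW} and \eqref{eq:mink}.

The element $t^m/\ell$ is a root of $X^f-6$. It generates a subfield
$F$ of $K$ of degree $f$, with $\Delta_F\leq f^f\,6^{f-1}$. Let $\ppp$
and $\qqq$ be the primes of $F$ above $2$ and $3$. Their norms are $2$
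and $3$, and $K$ has only one prime above each of them. By Subsection
\ref{subsect:division}, $K$ is a maximal subfield of the central
division algebra $B$ of degree $m$ over $F$ with invariants $\frac1m$
at $\ppp$ and $-\frac1m$ at $\qqq$. By Equation \eqref{eq:deltaB}, we
have
$$
\delta_B=\delta_F\;6^{(1-1/m)/f}\leq f\;6^{1-1/f}\;6^{1/f}=6f\;.
$$
Theorem \ref{theo:division} with $r=n/m$ gives
$\ga_n(K)\geq\frac{n}{9m}\,\frac{\delta_K}{6f}=\frac{n\,\delta_K}{54\,d}$.
\cqfd

Taking $F=\QQ$ in the same argument, we obtain a bound that depends
only on the behaviour of two primes.

\begin{prop}\label{prop:twoprimes}
Let $K$ be a number field of degree $d\geq2$. Let $p$ and $p'$ be
distinct prime numbers such that $K$ has only one prime above each of
them. For every multiple $n$ of $d$, we have
$$
\ga_n(K)\geq\max\Big\{1,\frac n{9d}\Big\}\;
\frac{\delta_K}{(pp')^{1-1/d}}\;.\qquad\Box
$$
\end{prop}

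The known results on inert primes then show how common the phenomenon
is. The {\it Galois group} of a field of degree $d$ is that of its
normal closure, seen as a subgroup of $\mathfrak S_d$.

\begin{coro}\label{coro:typical}
(1) Let $d\in\{2,3,4,5\}$, and order the fields of degree $d$ with
Galois group $\mathfrak S_d$ by the absolute value of their
discriminant. For every $\epsilon>0$, there exist $c>0$ and a set of
these fields $K$ of density at least $1-\epsilon$, on which
$\ga_n(K)\geq c\,n\,\delta_K$ for all multiples $n$ of $d$.

\smallskip\noindent(2) Every quadratic field $K$ with $\Delta_K$ large
enough satisfies $\ga_2(K)\geq\delta_K^{\,0.69}$.

\smallskip\noindent(3) Assume the generalised Riemann hypothesis. Let
$K$ be a field of degree $d\geq2$ whose Galois group contains a
$d$-cycle (which is automatic if $d$ is prime). If $\Delta_K$ is large
enough in terms of $d$, then
$\ga_n(K)\geq\frac{n\,\delta_K}{9d\,(\ln\Delta_K)^6}$ for all
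multiples $n$ of $d$.
\end{coro}

The exponent in Assertion (2) should be compared with the exponent
$\frac12-\epsilon$ in Equation \eqref{eq:gap}.

\medskip
\dem In each case, we apply Proposition \ref{prop:twoprimes} to two
inert primes.

\medskip\noindent(1) In these families, the splitting types of
finitely many given primes are asymptotically independent, and the
density of the fields in which a given prime is inert is bounded from
below by a positive constant depending only on $d$. This is elementary
if $d=2$, and is due to Davenport-Heilbronn \cite{DH} and Bhargava
\cite{Bh1,Bh2} otherwise (see \cite{Bh3} for a statement with local
conditions). Hence for $P$ large enough, the fields having at least
two inert primes less than $P$ have density at least $1-\epsilon$. We
take $c=1/(9dP^2)$.

\medskip\noindent(2) By \cite[Theorem 1.1]{Pol}, for every
$\epsilon>0$, a nontrivial Dirichlet character of large enough modulus
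$\Delta$ takes values outside $\{0,1\}$ on at least two primes not
exceeding $\Delta^{1/(4\sqrt e)+\epsilon}$. For the character of $K$,
this gives two inert primes with
$\sqrt{pp'}\leq\delta_K^{\,1/(2\sqrt e)+2\epsilon}$, and
$1/(2\sqrt e)<0.31$.

\medskip\noindent(3) The logarithm of the discriminant of the normal
closure of $K$ is $\operatorname{O}_d(\ln\Delta_K)$. By the effective
Chebotarev theorem \cite{LO}, the number of unramified primes at most
$x$ whose Frobenius is a $d$-cycle is
$\kappa\operatorname{Li}(x)+\operatorname{O}_d(\sqrt x\,\ln(x\Delta_K))$,
with $\kappa\geq1/d!$. These primes are inert, and there are at least
two of them when $x=(\ln\Delta_K)^3$ and $\Delta_K$ is large. \cqfd

\section{Icosians}\label{sec:icosians}

No quaternion division algebra over $\QQ$ contains all the imaginary
quadratic fields, but there is one over $F=\QQ(\sqrt5)$ which does.
Let $B$ be the algebra of Hamilton's quaternions with coefficients in
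$F$, and let $\n:B\to F$ be its reduced norm. It is ramified exactly
at the two real places of $F$. The {\it icosian ring} $\II$ is a
maximal order of $B$. All its right ideals are principal, hence every
maximal order of $B$ is conjugate to $\II$ (see \cite[Chap.~V]{Vig}).

We will say that a Euclidean lattice $L$ is {\it icosian} if it has a
structure of left $\II$-module such that
\begin{equation}\label{eq:similitude}
q(\alpha x)=\n(\alpha)\,q(x)\quad\text{for all $x\in L_\RR$ and all
$\alpha\in B$ with $\n(\alpha)\in\QQ$}\;.
\end{equation}
This holds whenever $L$ is an $\II$-lattice in $B^r$ and $q(x)$ is a
$\QQ$-linear function of $\n(x_1)+\dots+\n(x_r)\in F$ for $x\in B^r$.
The lattice $E_8$ and the Leech lattice have this form, with $r=1$ and
$r=3$ respectively, see \cite{Tits} and \cite[Chap.~8, \S2]{CS}.

\begin{prop}\label{prop:icosian}
Let $L$ be an icosian lattice of rank $2n$ over $\ZZ$. For every
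imaginary quadratic field $K$, the lattice $L$ has a structure of
Hermitian lattice of rank $n$ over $K$ such that
$$
\ga_K(L)=\frac{\ga(L)}2\;\sqrt{\Delta_K}\;.
$$
\end{prop}

\dem The field $K(\sqrt5)$ is a totally imaginary quadratic extension
of $F$, hence embeds in $B$. Up to conjugation, we may assume that its
ring of integers is contained in $\II$. The restriction of $\n$ to $K$
is the norm of $K$ over $\QQ$. By Equation \eqref{eq:similitude}, the
adjoint of $\lambda\in K^\times$ acting on $L_\RR$ is hence
$\n(\lambda)\lambda^{-1}=\overline\lambda$, and $L$ is a Hermitian
lattice over $K$.

\medskip\noindent{\bf Claim.} For every fractional ideal $\aaa$ of
$K$, we have $\min(\aaa L)=\N(\aaa)\min(L)$.

\medskip
Let $\alpha\in B^\times$ be such that $\aaa\II=\alpha\II$. Since
$\aaa$ is locally principal, taking reduced norms gives
$\N(\aaa)\OO_F=\n(\alpha)\OO_F$. Thus $\n(\alpha)/\N(\aaa)$ is a
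totally positive unit of $F$. As the fundamental unit of $F$ has norm
$-1$, it is the square of a unit $u$. Replacing $\alpha$ by
$\alpha/u$, we may assume that $\n(\alpha)=\N(\aaa)$. Now
$\aaa L=\aaa\II L=\alpha L$, and the claim follows from Equation
\eqref{eq:similitude}.

\medskip
Let $x\in L\otimes_\ZZ\QQ$ be nonzero. Its two components $x_\sigma$
are complex conjugate, hence have the same norm. Since
$x\in\aaa_x^{-1}L$, the claim gives
$$
H_L(x)^2=\N(\aaa_x)\,\frac{q(x)}2\geq\frac{\min(L)}2\;.
$$
By Equation \eqref{eq:gammaK}, we have
$\ga_K(L)\geq\frac{\ga(L)}2\sqrt{\Delta_K}$. The converse inequality
is Equation \eqref{eq:twist}. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:exact}. } All the upper
bounds follow from Equation \eqref{eq:OW}, which reads
$\ga_n(K)\leq\frac{\ga_{2n}}2\sqrt{\Delta_K}$, and from the facts on
$\ga_k$ recalled in Subsection \ref{subsect:heights}.

\medskip\noindent(1) We apply Proposition \ref{prop:icosian} to $E_8$
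and to the Leech lattice.

\medskip\noindent(2) Let $n=4r$. The case $r=1$ follows from Assertion
(1). If $r\geq2$, we apply Lemma \ref{lem:hlawka} to the order $\II$
and the maximal subfield $K(\sqrt5)$ of $B$. Since
$B_\RR=\HH\times\HH$, the anti-involution $*$ is the quaternionic
conjugation, and
$q(x)=2\operatorname{Tr}_{F/\QQ}(\n(x_1)+\dots+\n(x_r))$. We hence
obtain an icosian lattice $L$ of rank $8r=2n$ with
$\ga(L)\geq\frac{n}{\pi e}$, and we conclude by Proposition
\ref{prop:icosian}.

\medskip\noindent(3) The field $K$ is a maximal subfield of the
quaternion algebra over $\QQ$ ramified at $p$ and at infinity, whose
root discriminant is $\sqrt p$ by Equation \eqref{eq:deltaB}. Theorem
\ref{theo:division} gives the lower bound, hence the equality when
$p=2$.

Assume for a contradiction that $2\OO_K=\ppp\overline\ppp$ with
$\ppp\neq\overline\ppp$, and that there are Hermitian lattices $L_j$
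of rank $2$ and covolume $1$ with $\ga_K(L_j)\to\sqrt{\Delta_K/2}$. By
Equation \eqref{eq:twist}, the numbers $\ga(L_j)$, $\ga(\ppp L_j)$ and
$\ga(\overline\ppp L_j)$ tend to $\sqrt2$. By Mahler's compactness
criterion, up to extracting a subsequence, $L_j$ converges to a
Euclidean lattice $L$, and $\ppp L_j$ and $\overline\ppp L_j$ converge
to two distinct sublattices $L'$ and $L''$ of index $4$ in $L$, both
containing $2L$. Since $\ga(L)=\ga(L')=\ga(L'')=\sqrt2$, the lattice
$L$ is similar to $D_4$, and $\min(L')=\min(L'')=2\min(L)$. The $24$
shortest vectors of $D_4$ occupy $12$ of the $15$ nonzero classes
modulo $2D_4$. Hence both $L'/2L$ and $L''/2L$ consist of $0$ and of
the three remaining classes, which contradicts the fact that
$L'\neq L''$. \cqfd

\noindent{\bf Remark. } We do not know whether the lower bound
$\sqrt{\Delta_K/p}$ in Assertion (3) is the value of $\ga_2(K)$ for
every imaginary quadratic field $K$.

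\appendix
\section{A realisation of Hermitian lattices by subspaces}
\label{sec:appendix}

This appendix contains the proof of Proposition \ref{prop:lattices},
and uses only the definitions of Subsection \ref{subsect:heights}. We
endow $\OO_K^{\,N}$ with the form $q(x)=\sum_\sigma\|\sigma(x)\|^2$,
for which $\OO_K$ has covolume $\sqrt{\Delta_K}$.

Let $V$ be a subspace of dimension $n$ of $K^N$, and let
$L=V\cap\OO_K^{\,N}$. For every $x\in V-\{0\}$, the ideal $\aaa_x$ is
the inverse of the ideal generated by the coordinates of $x$, so that
$H_L(x)=H(x)$. Write $L=\aaa_1y_1\oplus\dots\oplus\aaa_ny_n$ with
fractional ideals $\aaa_i$, and let $y=y_1\wedge\dots\wedge y_n$.
Since $L$ is a direct summand of $\OO_K^{\,N}$, the coordinates of $y$
generate $(\aaa_1\cdots\aaa_n)^{-1}$. This gives Schmidt's formula
\cite{Sch}
$$
\covol(L)=\Delta_K^{n/2}\,\N(\aaa_1\cdots\aaa_n)
\prod_\sigma\|\sigma(y)\|=\Delta_K^{n/2}\,H(V)^d\;.
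$$
Therefore
\begin{equation}\label{eq:subspace}
\ga_K(V\cap\OO_K^{\,N})=\min_{x\in V-\{0\}}\frac{H(x)^2}{H(V)^{2/n}}\;.
\end{equation}

Conversely, let $L$ be any Hermitian lattice of rank $n$ over $K$,
with quadratic form $q$. As a module, $L$ is isomorphic to
$\OO_K^{\,n-1}\oplus\aaa$ for some ideal $\aaa$, and
$\aaa\oplus\aaa^{-1}\simeq\OO_K^{\,2}$. Hence there is an
$\OO_K$-linear map $\iota:L\to\OO_K^{\,n+1}$ which has a left inverse.
Choosing an orthonormal basis at each infinite place gives a
$K_\RR$-linear isometry $u:L_\RR\to K_\RR^{\,n}$. Since
$\Hom_{\OO_K}(L,\OO_K^{\,n})$ is a lattice in
$\Hom_{K_\RR}(L_\RR,K_\RR^{\,n})$, it contains elements $u_T$, for
$T>0$, such that $u_T-Tu$ remains bounded as $T\to+\infty$.

The map $(\iota,u_T):L\to\OO_K^{\,2n+1}$ has a left inverse. Its image
is hence $V_T\cap\OO_K^{\,2n+1}$ for a subspace $V_T$ of dimension $n$
of $K^{2n+1}$. If $q_T$ is the pull-back of the standard form by this
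map, then $T^{-2}q_T$ converges to $q$. Now $\ga_K(L)$ is unchanged
when $q$ is rescaled. It is multiplied or divided by at most
$(1+\epsilon)^2$ when $q$ is replaced by the form $q'$ of another
Hermitian structure with
$(1+\epsilon)^{-1}q\leq q'\leq(1+\epsilon)q$. Thus
$\ga_K(V_T\cap\OO_K^{\,2n+1})$ converges to $\ga_K(L)$. With Equation
\eqref{eq:subspace}, this proves Proposition \ref{prop:lattices}.
\cqfd

\end{document}
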